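# Cubulating hyperbolic free-by-cyclic groups without train tracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hagen and Wise that a word-hyperbolic free-by-cyclic group acts freely and cocompactly on a CAT(0) cube complex. The walls are made by cutting and regluing a finite cover of the fiber. The argument treats all automorphisms at once, and uses neither train tracks nor the theory of special cube complexes.

## Introduction

We give a new proof of the following result of Hagen and Wise [HW15].

**Theorem A.** *If $F$ is a free group of finite rank, $\Phi\in\operatorname{Aut}(F)$, and $G=F\rtimes_\Phi\mathbb Z$ is word-hyperbolic, then $G$ admits a free cocompact action on a CAT(0) cube complex.*

By [Bri00], the hypothesis holds exactly when $\Phi$ is atoroidal. By Agol's theorem [Ago13], the conclusion implies that $G$ is virtually compact special.

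Hagen and Wise treat irreducible maps in [HW16] and general automorphisms in [HW15]. The general case uses the improved relative train tracks of [BFH00] and an $\mathbb R$-tree for each nonzero stratum. Dahmani, Krishna M S and Mutanguha [DKM25] gave a second proof, by induction over free factor systems. It rests on the relative cubulation of [DK22], which adapts [HW16] to free products, together with theorems of Groves–Manning [GM23], Hsu–Wise [HsW15] and Agol. We use none of these results. Beyond elementary hyperbolic geometry, we need M. Hall's theorem, the tree dual to a nested family of partitions, and the boundary criterion of Bergeron and Wise [BW12] for Sageev's construction [Sag95].

The idea is as follows. Every edge in a translate of the Cayley tree of $F$ divides $G$ into two halfspaces. We cut a finite cover of the fiber along a nested family of such edges and reglue the pieces in a different order. The result is quasiconvex if the pieces are quasiconvex and adjacent pieces diverge. A very sparse random set of cuts makes the pieces quasiconvex. Divergence at a cut can be forced by surrounding it with $k$ further cuts, called *guards*, far above and below it. Of two cuts that are glued together only one needs guards, but the guards are themselves cuts. This circularity is resolved by a count: in a suitable cover, $k$ guards serve $k+1$ sites at once.

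The regluing is a version of the cut-and-cross-join operation of Cooper, Long and Reid [CLR94]. Dufour used that operation to cubulate fibered hyperbolic 3-manifolds [Duf12]. The plan of adapting it to free-by-cyclic groups and then applying [BW12] is due to Hagen and Wise. Lemma 1.5 is essentially Mitra's argument for the existence of the Cannon–Thurston map [Mit98], and Section 2 uses Erdős's method of alterations [AS16, Ch. 3].

A recent preprint [OAI26] deduces the analogue of Theorem A for injective endomorphisms, with Theorem A as an input. Our halfspaces require $\Phi$ to be invertible, which suggests:

**Problem B.** Adapt the construction below to build walls directly in hyperbolic ascending HNN extensions of free groups.

### Summary of the paper

Section 1 describes the halfspaces. Section 2 provides the sparse cuts, and Section 3 provides the guards. In Section 4 we cut, reglue, and prove quasiconvexity. In Section 5 we show that the resulting walls separate any two points of $\partial G$, and deduce Theorem A.

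## 1. Halfspaces in the mapping torus

We assume $F\neq1$, since otherwise $G=\mathbb Z$. Let $t$ be the stable letter, and let $h:G\to\mathbb Z$ be the *height* homomorphism, with kernel $F$ and $h(t)=1$. Fix a basis $\mathcal A$ of $F$.

### 1.1. Levels and cones

The *level* $T_n$ is the tree with vertex set $h^{-1}(n)$ in which $g$ is joined to $ga$, for $a\in\mathcal A$, by an edge $e$ with *label* $a$ and *base* $o(e)=g$. Unless another graph is named, an *edge* is an edge of some level. The group $G$ acts freely and transitively on the edges with a given label. Let $B_r$ be the ball of radius $r$ about $1$ in the tree $T_0$.

**Definition 1.1 (Halfspace, nested).** An edge $e$ of $T_n$ divides the vertices of $T_n$ into two sets $Y,Y'$. The *halfspaces* of $e$ are $Y\langle t\rangle$ and $Y'\langle t\rangle$. They partition $G$, and $e$ *separates* two points if they lie in different halfspaces. When $e$ is oriented, $P_e$ denotes the halfspace containing its terminal vertex. Two edges are *nested* if a halfspace of one is properly contained in a halfspace of the other.

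Right multiplication by $t^{\pm1}$ is a bi-Lipschitz bijection between the vertex sets of $T_n$ and $T_{n\pm1}$, uniformly in $n$. By stability of quasigeodesics in trees, there is an integer $c\ge1$ such that, in the tree metrics:

* if $x,y$ are adjacent, then $xt^{\pm1}$ and $yt^{\pm1}$ are within distance $c$;
* if $z$ lies between $x$ and $y$, then $zt^{\pm1}$ is within $c$ of the segment from $xt^{\pm1}$ to $yt^{\pm1}$.

Let $d$ be the word metric on $G$ for the generating set consisting of $\mathcal A$, the elements $t^{\pm1}w$ with $w\in F$ of length at most $2c+1$, and their inverses. A path in the Cayley graph is *ascending* if $h$ increases at each step, *descending* if $h$ decreases at each step, and *monotone* in either case. Monotone paths are geodesics, since $h$ is 1-Lipschitz.

For $Y\subset G$, let $V^+(Y)$ and $V^-(Y)$ be the sets of points reached from $Y$ by ascending and by descending paths respectively, trivial paths included. Put $V(Y)=V^+(Y)\cup V^-(Y)$. The *slack* between two points is
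$$\sigma(x,y)=d(x,y)-|h(x)-h(y)|.$$
Thus $\sigma(1,y)\le r$ for all $y\in V(B_r)$.

Write $(x|y)_o$ for the Gromov product, and fix $\delta$ such that always
$$(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta .$$
Recall that $(x|y)_o$ is within a uniform constant of the distance from $o$ to a geodesic $[x,y]$, and that $(x|y)_o\le(x|z)_o$ for $z\in[x,y]$. Fix a metric inducing the topology of the compactification $\overline G=G\cup\partial G$. The *limit set* of $Y\subset G$ is $\Lambda Y=\overline Y\cap\partial G$. If $\Lambda Y\cap\Lambda Y'=\emptyset$, then $(y|y')_1$ is bounded on $Y\times Y'$.

Let $\partial^+$ and $\partial^-$ be the sets of endpoints of ascending and of descending rays. They are disjoint, because asymptotic rays stay a bounded distance apart. If $Y$ is finite, then $\Lambda V^\pm(Y)\subset\partial^\pm$ by local finiteness.

### 1.2. Hourglasses

**Definition 1.2 (Hourglass).** The *hourglass* $Z_e$ of an edge $e$ meets each level $T_n$ in the smallest subtree containing all edges of $T_n$ whose endpoints are separated by $e$. This subtree is nonempty, and in the level of $e$ it is $e$ itself.

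**Lemma 1.3.** *Let $e$ be an edge.*

1. *Each vertex of $Z_e$ outside the level of $e$ is joined to each endpoint of $e$ by a monotone path with vertices in $Z_e$.*
2. *If $e$ separates two vertices of a subtree $Y$ of a level, then both endpoints of $e$ lie in $V(Y)$.*
3. *A path in the Cayley graph whose endpoints are separated by $e$ has a vertex within $2c+2$ of $Z_e$.*
4. *An edge $f\ne e$ is nested with $e$ if it lies in the same level as $e$, or if $\sigma(o(e),o(f))>0$.*

*Proof.* If $e$ separates adjacent vertices $x,x'$ of $T_n$, then it separates $xt^{\pm1}$ from $x't^{\pm1}$. Hence $xt^{\pm1}$ is within tree distance $c$ of $Z_e\cap T_{n\pm1}$. Any vertex $z$ of $Z_e\cap T_n$ lies between two such vertices $x$, so $zt^{\pm1}$ is within tree distance $2c$ of $Z_e\cap T_{n\pm1}$. We can therefore move from $z$ toward the level of $e$ by generators, staying in $Z_e$, and choose either endpoint of $e$ at the last step. This proves (1). Assertion (2) follows, since $Y$ contains an edge of $Z_e$.

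For (3), take a step of the path that changes halfspace, and write it as a word of length at most $2c+2$ in $\mathcal A\cup\{t\}$. Some letter changes halfspace. That letter is not $t^{\pm1}$, so it traverses an edge of $Z_e$.

In (4), the edge $f$ is not contained in $Z_e$, by (1). So one of the two subtrees into which $f$ divides its level misses $Z_e$, and thus lies in a single halfspace of $e$. The resulting containment of halfspaces is proper, because $e$ does not separate the endpoints of $f$. ∎

Let $\Lambda_e^\pm$ be the limit set of $Z_e\cap V^\pm(e)$. By Lemma 1.3(1), each of its points is the endpoint of a monotone ray in $Z_e$ starting at $o(e)$.

**Lemma 1.4 (Bridges).** *Let $s$ be a sign, and let $e,f$ be oriented edges with $P_f\subset P_e$ and $\Lambda^s_e\cap\Lambda^s_f=\emptyset$. Then the distance between $Z_e\cap T_{sn}$ and $Z_f\cap T_{sn}$ tends to infinity with $n$. When these subtrees are disjoint, call the shortest path in $T_{sn}$ from the first to the second the* bridge. *Each oriented edge $b$ of the bridge satisfies*
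$$P_f\subset P_b\subset P_e .$$

*Proof.* If the distance were bounded along a subsequence, the two limit sets would meet.

The subtree of $T_{sn}$ ahead of $b$ misses $Z_e$. It contains $Z_f\cap T_{sn}$, and hence a point of $P_f\subset P_e$, so it lies in $P_e$. The subtree behind $b$ misses $Z_f$. It contains $Z_e\cap T_{sn}$, and hence a point outside $P_e\supset P_f$, so it is disjoint from $P_f$. ∎

### 1.3. Halfspaces and the boundary

An edge of $T_0$ is *outward* if it is oriented away from $1$. Its *radius* is the distance in $T_0$ from $1$ to its terminal vertex. Put $\widehat P_e=P_e\cup V(e)$.

**Lemma 1.5 (Distant halfspaces are small).** *For outward edges $e$, the diameter of $\widehat P_e$ in $\overline G$ tends to $0$ as the radius tends to infinity.*

*Proof.* Let $x$ be the terminal vertex of $e$, and let $y\in\widehat P_e$. We claim that a geodesic $[y,x]$ lies in a uniform neighborhood of $\widehat P_e$. If $y$ is uniformly close to $V(e)$, this holds by thinness of triangles, since $V(e)$ is a union of geodesics issuing from $e$. If $y\in P_e$, then either $[y,x]$ stays in $P_e$, or its first exit is uniformly close to $V(e)$ by Lemma 1.3, and the previous case applies to the remainder.

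A given $g\in G$ lies in $P_e$ only if $e$ is between $1$ and $gt^{-h(g)}$ in $T_0$. It lies in $V(e)$ only if $d(g,e)\le|h(g)|$. So $g$ lies in only finitely many $\widehat P_e$, and $d(1,\widehat P_e)\to\infty$. Hence $(y|x)_1\to\infty$, uniformly in $y\in\widehat P_e$. ∎

**Corollary 1.6.** *Each $p\in\partial G$ is the limit of an embedded ray $\gamma_p$ in $T_0$ starting at $1$, and $\Lambda V^\pm(\gamma_p)\subset\partial^\pm\cup\{p\}$.*

*Proof.* Since $F$ is infinite and normal, $\Lambda F=\partial G$. Choose a sequence in $F$ that converges both to $p$ and to an end of $T_0$, and let $\gamma_p$ be the ray to that end. Then $p\in\Lambda P_e$ for each edge $e$ of $\gamma_p$, so the sets $\widehat P_e$ shrink to $p$. Thus $\gamma_p$ converges to $p$. A convergent sequence in $V^\pm(\gamma_p)$ either tends to $p$ or has a subsequence in $V^\pm(Y)$ for some finite $Y$. ∎

We use the following observation to show that broken geodesics make progress.

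**Lemma 1.7.** *Suppose that $(u|v)_o\le\kappa$, that $(o|w)_v\le\kappa+\delta$, and that $d(o,v)>2\kappa+2\delta$. Then $u\neq w$ and $(u|w)_o\le\kappa+\delta$.*

*Proof.* We have $(w|v)_o=d(o,v)-(o|w)_v>\kappa+\delta$, so $u\ne w$. The inequality $\kappa\geq\min\{(u|w)_o,(w|v)_o\}-\delta$ gives the rest. ∎

In particular, suppose that $z_0,\dots,z_n$ satisfy $d(z_{j-1},z_j)>2\kappa+2\delta$ and $(z_{j-1}|z_{j+1})_{z_j}\le\kappa$ for all relevant $j$. Induction gives $(z_0|z_{j+1})_{z_j}\le\kappa+\delta$, and hence
$$d(z_0,z_n)\ \geq\ \sum_{j=1}^n d(z_{j-1},z_j)-2(n-1)(\kappa+\delta).\tag{1}$$

## 2. Quasiconvexity of sparsely cut subtrees

The distortion of $F$ can be destroyed by removing an arbitrarily small proportion of the edges of $T_0$.

**Proposition 2.1.** *Let $F_1\le F$ have finite index, and let $0<\epsilon<1$. There are a finite-index subgroup $F_2\le F_1$ and an $F_2$-invariant set $\mathcal C$ of edges of $T_0$, forming at most $\epsilon[F:F_2]$ orbits, with the following property. Every finitely generated subgroup of $F$ that stabilizes a component of $T_0-\mathcal C$ is quasiconvex in $G$.*

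*Proof.* Put $\theta=\epsilon/(2|\mathcal A|)$. Choose $\beta$ so that every $d$-ball of radius $\rho\ge0$ has at most $\beta^\rho$ elements. Choose $\eta\in(0,1)$ with $\beta^\eta(1-\theta)<1$, and then $n_0$ with
$$\sum_{n\geq n_0}\beta^{\eta n}(1-\theta)^n\le\epsilon/2 .$$
By the local-to-global principle [CDP90, Ch. 3, Thm. 1.4], there is $n_1$ such that any path in the Cayley graph whose subpaths of length at most $n_1$ are $(1/\eta,n_0)$-quasigeodesics is a uniform quasigeodesic. By residual finiteness, there is a finite-index subgroup $F_2\le F_1$ such that the graph $F_2\backslash T_0$ has girth greater than $n_1$. This graph has $N=[F:F_2]$ vertices and $|\mathcal A|N$ edges.

Call an immersed path in $F_2\backslash T_0$ *bad* if its length $n$ lies in $[n_0,n_1]$ and its label $w$ satisfies $d(1,w)\le\eta n$. There are at most $N\beta^{\eta n}$ bad paths of length $n$, and each is embedded. Select every edge independently with probability $\theta$, and then select one more edge from each bad path that was missed. The expected number of selected edges is at most
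$$\theta|\mathcal A|N+N\sum_{n\geq n_0}\beta^{\eta n}(1-\theta)^n\le\epsilon N .$$
Fix an outcome with at most $\epsilon N$ edges, and let $\mathcal C$ be its preimage in $T_0$.

An embedded path in $T_0-\mathcal C$ contains no lift of a bad path, so it is a uniform quasigeodesic in $G$. A finitely generated subgroup stabilizing a component acts cocompactly on a subtree of that component, and is therefore quasiconvex. ∎

## 3. Guards

Throughout Sections 3 and 4, fix distinct points $p,q\in\partial G$ with $p\notin\partial^+$ and $q\notin\partial^-$. Put
$$\Sigma^-=V^-(\gamma_p),\qquad \Sigma^+=V^+(\gamma_q),\qquad \Sigma=\Sigma^-\cup\Sigma^+,\qquad K^\pm=\Lambda\Sigma^\pm .$$
Our wall will pass through $1$ and diverge from $\Sigma$. Note that $V(1)\subset\Sigma$. By Corollary 1.6, the compact sets $K^-\ni p$ and $K^+\ni q$ are disjoint, and $K^\pm\cap\partial^\mp=\emptyset$.

### 3.1. Guarding one point

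We first cut off the directions near $K^-$ by edges far above $T_0$, and the directions near $K^+$ by edges far below it.

**Proposition 3.1.** *There are constants $r,C$, signs $s_1,\dots,s_k$, and outward edges $e_1,f_1,\dots,e_k,f_k$ with radii in $[2,r]$, such that:*

1. *$P_{e_i}\cap P_{e_j}=\emptyset$ whenever $s_i\neq s_j$;*
2. *$(y|z)_1\le C$ whenever $z\in\Sigma$ and $y\notin V(B_r)\cup P_{f_1}\cup\dots\cup P_{f_k}$.*

*Moreover, for every $M$ and all sufficiently large $L$, there are sets $\mathcal Q_i$, each consisting of $M$ distinct edges of $T_{s_iL}$ with chosen orientations, such that every $b\in\mathcal Q_i$ satisfies:*

3. *$P_{f_i}\subset P_b\subset P_{e_i}$;*
4. *$(o(b)|z)_1\le C$ if $z\in\Sigma$, or if $z$ is the base of an edge of $\mathcal Q_j$ with $j\neq i$.*

It is important that $k,r,C$ do not depend on $M$ or $L$.

*Proof.* **Choosing $e_i$ and $f_i$:** By Lemma 1.5, there is $r_0\geq2$ such that, for each outward edge $e$ of radius $r_0$, the set $\Lambda P_e$ meets at most one of $K^+,K^-$. For each sign $s$, the compact set $\Lambda V^s(B_{r_0})\subset\partial^s$ is disjoint from $K^{-s}$. Hence there is $r>r_0$ such that, for each outward edge $f$ of radius $r$ and each $s$, the set $\Lambda\widehat P_f$ meets at most one of $\Lambda V^s(B_{r_0})$ and $K^{-s}$.

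Let $f_1,\dots,f_k$ be the outward edges $f$ of radius $r$ for which $\Lambda P_f$ meets $\Lambda\Sigma$. Let $e_i$ be the outward edge of radius $r_0$ between $1$ and $f_i$. Define $s_i$ by requiring that $\Lambda P_{f_i}$ meet $K^{-s_i}$. Then
$$\Lambda P_{e_i}\cap K^{s_i}=\emptyset\qquad\text{and}\qquad\Lambda^{s_i}_{e_i}\cap\Lambda^{s_i}_{f_i}=\emptyset .$$
If $s_i\neq s_j$, then $e_i\ne e_j$, which gives (1). A point $y$ as in (2) lies in $P_f$ for one of the finitely many remaining outward edges $f$ of radius $r$. The limit sets of these halfspaces miss $\Lambda\Sigma$, so (2) holds for large $C$.

**Separating the directions:** By hyperbolicity, there is $\rho$ such that two monotone rays that start in $B_r$ and have the same endpoint are within distance $\rho$ at every height they reach.

By Lemma 1.4, for large $n$ the bridge from $Z_{e_i}$ to $Z_{f_i}$ in $T_{s_in}$ is as long as we like. Points of a level at $d$-distance at most $\rho$ are at bounded tree distance, with a bound independent of the level. So we can fix $n$ and choose, one at a time, edges $f'_i$ of these bridges such that the points $o(f'_i)$ are pairwise more than $\rho$ apart, and $o(f'_i)$ is more than $\rho$ from $Z_{e_i}\cap T_{s_in}$. We have $P_{f_i}\subset P_{f'_i}\subset P_{e_i}$.

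Put $\Omega_i=\Lambda^{s_i}_{f'_i}$. The edge $f'_i$ separates two vertices of $B_r$. By Lemma 1.3, each point of $\Omega_i$ is thus the endpoint of a monotone ray that starts in $B_r$ and passes through $o(f'_i)$. It follows that the $\Omega_i$ are pairwise disjoint and that $\Omega_i\cap\Lambda^{s_i}_{e_i}=\emptyset$.

Lemma 1.4 now applies to $e_i$ and $f'_i$. In particular, $Z_{f'_i}\cap T_{s_iL}\subset P_{e_i}$ for large $L$, so $\Omega_i\subset\Lambda P_{e_i}$ misses $K^{s_i}$. Since $\Omega_i\subset\partial^{s_i}$, it also misses $K^{-s_i}$.

**Choosing $\mathcal Q_i$:** Take pairwise disjoint closed neighborhoods $O_i$ of the $\Omega_i$ in $\overline G$, all disjoint from $\Lambda\Sigma$. Enlarge $C$ so that $(y|z)_1\le C$ for all $y,z\in G$ with $y\in O_i$ and $z\in\Sigma\cup\bigcup_{j\ne i}O_j$. Given $M$, let $\mathcal Q_i$ consist of the last $M$ edges of the bridge from $Z_{e_i}$ to $Z_{f'_i}$ in $T_{s_iL}$. As $L\to\infty$, these edges accumulate only on $\Omega_i$, so their bases eventually lie in $O_i$. This gives (4), and Lemma 1.4 gives (3). ∎

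By (3), each $b\in\mathcal Q_i$ separates two vertices of $B_r$. Hence
$$L\le d(1,o(b))\le L+r .\tag{2}$$

### 3.2. Sharing guards

**Proposition 3.2.** *For every $D>0$, there exist:*

* *an integer $L\geq D$, with sets $\mathcal Q_i$ as in Proposition 3.1;*
* *a finite-index subgroup $F_1\le F$ and an $F_1$-invariant subset of $F$, whose elements are called* sites;
* *an $F_1$-equivariant choice, for each site $x$, of edges $b_i(x)\in x\mathcal Q_i$ for $1\le i\le k$, called the* guards *of $x$.*

*Regarding guards as unoriented edges, these have the following properties.*

1. *There are $k+1$ orbits of sites and at most $k$ orbits of guards.*
2. *We have $\sigma(y,y')\geq D$ in each of these cases: $y,y'$ are distinct sites; $y$ is a site and $y'$ is the base of a guard that is not a guard of $y$; $y,y'$ are the bases of two guards that are not guards of a common site.*

*Proof.* Put $\mu=C+2\delta$ and $D'=D+r+4(\mu+\delta)$. There are finitely many labels, and $d$-balls are finite. So there is $M$ such that any $M$ distinct edges include $k+1$ with a common label, the inverses of whose bases are pairwise at least $D'$ apart. Apply Proposition 3.1 with this $M$ and some $L\geq D'$. We obtain edges $b_{i0},\dots,b_{ik}\in\mathcal Q_i$, with a common label $a_i$ and with bases $y_{ij}$, such that
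$$d(1,y_{ij}y_{il}^{-1})\geq D'\qquad(j\neq l).$$

**A tree of sites and guards:** Let $\Gamma$ be the complete bipartite graph with *site vertices* $j=0,\dots,k$ and *guard vertices* $i=1,\dots,k$. Label its edge from $j$ to $i$ by $y_{ij}$. Let $\widetilde\Gamma$ be its universal cover, based at a site vertex. Multiplying labels along paths defines a homomorphism $\pi_1\Gamma\to G$ and an equivariant map $\widetilde\Gamma^0\to G$. Denote their images by $F_0$ and $X$.

Since $h(y_{ij})$ depends only on $i$, the site vertices map into $F$, and $F_0$ is a finitely generated subgroup of $F$. To a guard vertex of type $i$ with image $y$, associate the edge with base $y$ and label $a_i$. If an adjacent site vertex has type $j$ and image $x$, this edge is $xb_{ij}$.

**Estimating slack:** Consider a geodesic of $\widetilde\Gamma$ containing $m+1\geq2$ site vertices. List the images of its vertices in order, omitting the interior guard vertices, as $z_0,\dots,z_n$. Thus $m\le n\le m+2$. The $m$ steps between sites have length at least $D'$, and the other $n-m$ steps have length at least $L$.

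Let $x=z_j$ be an interior term, and let $y,y'$ be the images of the guard vertices just before and after it. Then $(y|y')_x\le C$ by Proposition 3.1(4). The point $z_{j-1}$ is either $y$ or the image of another site vertex adjacent to that guard vertex. In both cases, inequality (2) gives
$$(z_{j-1}|y)_x\geq(D'-r)/2>\mu .$$
Likewise $(z_{j+1}|y')_x>\mu$. Since
$$C\geq\min\{(y|z_{j-1})_x,\ (z_{j-1}|z_{j+1})_x,\ (z_{j+1}|y')_x\}-2\delta,$$
we get $(z_{j-1}|z_{j+1})_x\le\mu$. Now $|h(z_0)-h(z_n)|\le(n-m)L$, so inequality (1) yields
$$\sigma(z_0,z_n)\geq mD'-2(m+1)(\mu+\delta)\geq D .$$
In particular, distinct site vertices have distinct images. Taking these images as sites, and $xb_{ij}$ as the $i$-th guard of a site $x$ of type $j$, we obtain both properties with $F_0$ in place of $F_1$.

**Passing to finite index:** Let $X_0$ be a finite set with $X=F_0X_0$. Only finitely many $g\in F-F_0$ satisfy $d(X_0,gX_0)\le2L+D$. By M. Hall's theorem [Hal49], a finitely generated subgroup of $F$ is an intersection of finite-index subgroups. So some finite-index subgroup $F_1\supset F_0$ contains none of these elements. Then $d(X,gX)>2L+D$ for all $g\in F_1-F_0$. Heights in $X$ lie in $[-L,L]$, so points in distinct $F_1$-translates of $X$ have slack at least $D$. The $F_1$-translates of our sites and guards are as required. ∎

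## 4. Building walls

With $k,r,C$ as in Proposition 3.1, put
$$\kappa=C+2c+6,\qquad D=2\kappa+2\delta+r+2 .$$
Apply Proposition 3.2 to obtain $L$, $F_1$, and the sites and guards. Let $\nu$ be the cardinality of a $d$-ball of radius $\ell=2L+r+D$. Choose $\epsilon>0$ with $\epsilon(\nu+1)[F:F_1]<1$, and apply Proposition 2.1 to obtain $F_2$ and $\mathcal C$.

### 4.1. A nested family of edges

Call a site *good* if it is more than $\ell$ from the base of every edge of $\mathcal C$. Let $\mathcal E_0$ consist of $\mathcal C$ and the guards of the good sites. Write $m=[F_1:F_2]$ and $N=[F:F_2]$, so that $\epsilon(\nu+1)N<m$. The number of $F_2$-orbits of good sites is at least
$$(k+1)m-\nu\epsilon N\ >\ km+\epsilon N\ \geq\ |F_2\backslash\mathcal E_0| .$$
We may therefore assign distinct orbits of good sites to the orbits in $\mathcal E_0$, leaving at least one orbit of good sites unassigned.

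**Definition 4.1 (Port).** For each good site $x$, choose $F_2$-equivariantly an edge with base $x$, called the *port* at $x$. If the orbit of $x$ is assigned to an orbit in $\mathcal E_0$, we require the port to have the label of that orbit. Let $\mathcal E$ be the union of $\mathcal E_0$ and the set of ports.

No port lies in $\mathcal E_0$. The assignment thus defines a label-preserving involution of $F_2\backslash\mathcal E$. It exchanges each orbit in $\mathcal E_0$ with an orbit of ports, and it fixes the remaining orbits of ports, of which there is at least one.

**Lemma 4.2.** *Distinct edges of $\mathcal E$ are nested. If $x$ is a good site and $f\in\mathcal E$ is neither its port nor one of its guards, then $\sigma(x,o(f))\geq D$.*

*Proof.* The second assertion follows from Proposition 3.2(2) and the definition of a good site. By inequality (2) and the choice of $\ell$, the base of a guard in $\mathcal E$ also has slack at least $D$ from the base of any edge of $\mathcal C$.

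By Proposition 3.2(2) and Lemma 1.3(4), only two kinds of pairs remain to be checked. Two guards of one site that lie in different levels are nested, since by Proposition 3.1(1) and (3) they have disjoint halfspaces, both missing the site. The port at $x$ is nested with $b_i(x)$, since $P_{b_i(x)}\subset xP_{e_i}$ and $e_i$ has radius at least $2$. ∎

The edges of $\mathcal E$ lie in three levels, so only finitely many of them separate any two points of $G$. A nested family with this property has a dual tree [Dun79]; this is the one-dimensional case of [Sag95]. Precisely, there are an $F_2$-tree $\Delta$ with edge set $\mathcal E$ and an equivariant map $\pi:G\to\Delta^0$ such that each $P_e$ is the preimage of the half of $\Delta$ into which $e$ points. We have $P_f\subset P_e$ exactly when some embedded path in $\Delta$ begins with $e$ and ends with $f$.

**Lemma 4.3.** *The bases of the edges at a vertex $v$ of $\Delta$ form a quasiconvex subset of $G$, uniformly in $v$.*

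*Proof.* The group $F_2$ acts freely on $\mathcal E$ with finitely many orbits. So $\operatorname{Stab}(v)$ is a free factor of $F_2$, hence finitely generated, and it has finitely many orbits of edges at $v$. Collapsing the edges outside $\mathcal C$ maps $\Delta$ equivariantly to the tree dual to $\mathcal C$, whose vertices are the components of $T_0-\mathcal C$. Thus $\operatorname{Stab}(v)$ stabilizes such a component, and is quasiconvex by Proposition 2.1. Uniformity holds because there are finitely many orbits of vertices. ∎

The next lemma is the purpose of the guards.

**Lemma 4.4 (Divergence at a port).** *Let $e$ be the port at $x$, let $f\neq e$ share a vertex with $e$ in $\Delta$, and let $y\in G$ be either endpoint of $f$. Then:*

1. *$d(x,o(f))\geq D$;*
2. *$(y|z)_x\le C+1$ for all $z\in x\Sigma$;*
3. *$(y|u)_x\le\kappa-2$ whenever $e$ separates $u$ from $y$.*

*Proof.* Translate so that $x=1$. If $f$ is a guard of $x$, then (1) holds because $L\geq D$, and (2) follows from Proposition 3.1(4).

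Otherwise $\sigma(1,o(f))\geq D>r+1$ by Lemma 4.2. This gives (1), and shows that neither endpoint of $f$ lies in $V(B_r)$. By Lemma 1.3(2), we can orient $f$ so that $P_f\cap B_r=\emptyset$. Let $y'$ be its terminal vertex.

Suppose that $y'\in P_{f_i}$ for some $i$, and put $b=b_i(x)$. The halfspaces $P_f$ and $P_b$ both contain $y'$ and both miss $1$, so by nesting one contains the other. Since $P_b\supset P_{f_i}$ meets $B_r$, we have $P_f\subsetneq P_b$. But $P_b$ is properly contained in a halfspace of $e$. So $b$ lies strictly between $e$ and $f$ in $\Delta$, a contradiction. Hence Proposition 3.1(2) applies to $y'$, and (2) follows.

For (3), Lemma 1.3 gives a point $w\in[y,u]$ within $2c+3$ of $V(1)\subset\Sigma$. Then
$$(y|u)_1\le(y|w)_1\le(C+1)+(2c+3)=\kappa-2 .\qquad∎$$

### 4.2. Cutting and cross-joining

**Construction 4.5 (The graph $W$).** Consider the forest $G\times_{F_2}\Delta$, which consists of one copy of $\Delta$ for each coset $gF_2$. We call its edges *arcs*. The arc $(g,e)$ *carries* the edge $ge$, from which it inherits a base, a height and two halfspaces. The vertex $(g,v)$ has *height* $h(g)$.

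The *partner* of $(g,e)$ is the arc $(g',e')$ for which the involution takes $F_2e$ to $F_2e'$ and $g'e'=ge$. It exists and is unique because $G$ acts freely and transitively on the edges with a given label.

Orient all arcs according to their labels, and exchange the terminal vertices of every pair of distinct partners. This produces a new $G$-graph with finitely many orbits of arcs. The operation does not change what is seen from a vertex:

$(\ast)$ The oriented arcs leaving $(g,v)$ carry, bijectively, the $g$-translates of the oriented edges of $\Delta$ leaving $v$.

An arc is *guarded* at one of its ends if it corresponds to a port under this bijection at that end. Every pair of partners includes a translate of a port, so every arc is guarded at one end at least. An arc that is its own partner is guarded at both ends. Such an arc exists, and by translating we obtain one, $\alpha_0$, with $o(\alpha_0)=1$.

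Let $W$ be the component of the new graph containing $\alpha_0$, let $H$ be its stabilizer, and let $Y$ be the set of bases of its arcs. There are finitely many $H$-orbits of arcs in $W$, so $Y$ is at finite Hausdorff distance from $H$.

By $(\ast)$, an immersed path $\alpha_1\cdots\alpha_n$ in $W$ satisfies $P_{\alpha_1}\supsetneq\dots\supsetneq P_{\alpha_n}$. In particular, $W$ is a tree.

**Proposition 4.6.** *The subgroup $H$ is quasiconvex, and $p,q\notin\Lambda H$. No arc of $W$ other than $\alpha_0$ has its base in $\Sigma$.*

*Proof.* **Paths in $W$ do not turn back:** Let $\alpha_1\cdots\alpha_n$ be an immersed path in $W$, and put $z_j=o(\alpha_j)$. We show by induction on $l-i$ that
$$(z_i|z_l)_{z_j}\le\kappa+\delta\qquad\text{for } i\le j\le l.\tag{3}$$
This is trivial unless $i<j<l$. Reversing the path if necessary, assume that $\alpha_j$ is guarded at the end it shares with $\alpha_{j+1}$. The edge carried by $\alpha_{j+1}$ has its terminal vertex in $P_{\alpha_j}$, and the edge carried by $\alpha_i$ has its initial vertex outside $P_{\alpha_j}$. These vertices are within distance $1$ of $z_{j+1}$ and $z_i$ respectively. So Lemma 4.4 gives
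$$(z_i|z_{j+1})_{z_j}\le\kappa\qquad\text{and}\qquad d(z_j,z_{j+1})\geq D>2\kappa+2\delta .$$
By induction, $(z_j|z_l)_{z_{j+1}}\le\kappa+\delta$. Lemma 1.7 now yields (3).

**Quasiconvexity:** By (3), each $z_j$ is uniformly close to a point $z'_j$ of a geodesic $[z_1,z_n]$, where we take $z_1'=z_1$ and $z_n'=z_n$. The subsegments $[z'_j,z'_{j+1}]$ cover this geodesic. Each is uniformly close to $[z_j,z_{j+1}]$, which is uniformly close to $Y$ by $(\ast)$ and Lemma 4.3. So $Y$, and therefore $H$, is quasiconvex.

**Avoiding $\Sigma$:** Any arc other than $\alpha_0$ is the last arc of an immersed path $\alpha_0\alpha_1\cdots\alpha_n$ with $n\geq1$. Keep the notation $z_j$, so that $z_0=1$, and let $z\in\Sigma$. Since $\alpha_0$ is guarded at both ends, Lemma 4.4 gives $(z|z_1)_1\le\kappa$ and $d(1,z_1)\geq D$. By (3) and Lemma 1.7, we have $z_n\neq z$ and $(z|z_n)_1\le\kappa+\delta$. Thus $z_n\notin\Sigma$, and $\Lambda H=\Lambda Y$ is disjoint from $\Lambda\Sigma$, which contains $p$ and $q$. ∎

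## 5. Cutting geodesics

The *frontier* of $U\subset G$ is the set of $g$ such that, for some $a\in\mathcal A\cup\{t\}$, exactly one of $g,ga$ lies in $U$. A *quasiconvex wall* is a partition $G=U\sqcup U'$ into nonempty sets that are invariant under a quasiconvex subgroup $H$, with frontier contained in a bounded neighborhood of $H$. In this situation
$$\partial G=\Lambda U\cup\Lambda U'\qquad\text{and}\qquad\Lambda U\cap\Lambda U'=\Lambda H .$$
Indeed, both $U$ and $U'$ contain an $H$-orbit, and every geodesic from $U$ to $U'$ passes uniformly close to $H$.

The wall *cuts* a pair of boundary points, or a geodesic joining them, if one point lies outside $\Lambda U$ and the other lies outside $\Lambda U'$. Then $H$ has codimension 1. Moreover, the two points lie in disjoint $H$-invariant open sets whose union is $\partial G-\Lambda H$.

**Theorem 5.1** ([BW12, Thm. 1.4])**.** *A word-hyperbolic group $G$ acts properly and cocompactly on a CAT(0) cube complex if, for any two distinct points of $\partial G$, there is a quasiconvex codimension-1 subgroup $H$ such that the points lie in different $H$-orbits of components of $\partial G-\Lambda H$.*

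We verify this criterion using:

**Proposition 5.2.** *If $p,q\in\partial G$ are distinct, with $p\notin\partial^+$ and $q\notin\partial^-$, then some quasiconvex wall cuts $\{p,q\}$.*

*Proof of Theorem A.* Let $p,q\in\partial G$ be distinct. After possibly exchanging them, Proposition 5.2 applies unless both lie in $\partial^+$ or both lie in $\partial^-$. These two cases are symmetric, so suppose that $p,q\in\partial^+$.

Let $g_0,g_1,\dots$ be an ascending ray converging to $q$. After passing to a subsequence, its translates by $g_n^{-1}$ converge to a bi-infinite ascending geodesic, from some $p'\in\partial^-$ to some $q'\in\partial^+$. Then $g_n^{-1}q\to q'$ and $g_n^{-1}g_0\to p'$. Since $p\neq q$, the rays from $g_n$ to $p$ pass within a bounded distance of $g_0$, so also $g_n^{-1}p\to p'$.

Proposition 5.2 gives a wall cutting $\{p',q'\}$. Being cut by a given wall is an open condition, so this wall cuts $\{g_n^{-1}p,g_n^{-1}q\}$ for some $n$. Its translate by $g_n$ cuts $\{p,q\}$.

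Theorem 5.1 now gives a proper cocompact action on a CAT(0) cube complex. The action is free because $G$ is torsion-free. ∎

*Proof of Proposition 5.2.* Let $W,H,Y$ be as in Section 4. We define the height $\tau(g)$ at which the wall crosses the coset $g\langle t\rangle$, and take $U$ to be the region above it.

**The function $\tau$:** Given $g\in G$, orient each arc $\alpha$ of $W$ so that $g\in P_\alpha$. By $(\ast)$, at most one arc leaves each vertex. Since $W$ is a tree, all arcs point toward a single vertex or end $\omega(g)$ of $W$. If $\omega(g)$ is a vertex, let $\tau(g)$ be its height.

Suppose that $\omega(g)$ is an end. The arcs of a ray toward it carry distinct edges, all of which separate $g$ from one fixed point of $G$. So only finitely many of them lie in any one level. The height of an arc is within $L$ of the heights of its two vertices. Hence the heights along the ray tend either to $+\infty$ or to $-\infty$, and we let $\tau(g)$ be this limit.

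We have $\tau(gt)=\tau(g)$, and $\tau(g'g)=h(g')+\tau(g)$ for $g'\in H$. Therefore the sets
$$U=\{g\in G:h(g)>\tau(g)\}\qquad\text{and}\qquad U'=G-U$$
are $H$-invariant.

**The frontier is close to $Y$:** Suppose first that exactly one of $g,gt$ lies in $U$. Then $\tau(g)=h(g)$, so $\omega(g)$ is a vertex $(g_0,v)$ with $h(g_0)=h(g)$. The element $x=g_0^{-1}g$ lies in $F$, and $\pi(x)=v$ by $(\ast)$. The distance from $x\in F$ to the nearest base of an edge at $\pi(x)$ is an $F_2$-invariant function of $x$, so it is bounded. Hence $d(g,Y)$ is bounded.

Now suppose that exactly one of $g,ga$ lies in $U$, where $a\in\mathcal A$, and put $n=h(g)$. One of $\tau(g),\tau(ga)$ is less than $n$ and the other is not. So the geodesic of $W$ between $\omega(g)$ and $\omega(ga)$ contains an arc $\alpha$ joining a vertex of height less than $n$ to a vertex of height at least $n$. The height of $\alpha$ is then within $L$ of $n$. Since $\alpha$ separates $g$ from $ga$, Lemma 1.3(2) gives $d(g,o(\alpha))\le L+1$.

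**Locating $p$ and $q$:** Let $x$ be a vertex of $\gamma_p$. We claim that $\tau(x)\neq-\infty$. Otherwise, the ray in $W$ that begins with $\alpha_0$ and tends to $\omega(x)$ contains an arc $\alpha$ of negative height. This arc separates $x$ from an endpoint of the edge $e$ carried by $\alpha_0$. Since $o(e)=1$, the union $\gamma_p\cup e$ is a subtree of $T_0$, and each of its edges has an endpoint on $\gamma_p$. The arc $\alpha$ separates the endpoints of one of these edges. By Lemma 1.3(1), we get $o(\alpha)\in V^-(\gamma_p)\subset\Sigma$, contradicting Proposition 4.6.

Thus $x\langle t\rangle$ meets $U'$ for every vertex $x$ of $\gamma_p$. By Lemma 1.5, these cosets converge to $p$ as $x$ moves out along $\gamma_p$. So $p\in\Lambda U'$. In the same way, $\tau\neq+\infty$ on $\gamma_q$, and $q\in\Lambda U$. Hence $U\sqcup U'$ is a quasiconvex wall. By Proposition 4.6, neither $p$ nor $q$ lies in $\Lambda H=\Lambda U\cap\Lambda U'$, so this wall cuts $\{p,q\}$. ∎
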